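\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\D}{\mathbb D}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\Fol}{\mathbb F\mathrm{ol}}
\newcommand{\Pf}{\operatorname{Pf}}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\begin{document}

\title[Counting Legendrian foliations by hand]
{Counting Legendrian foliations by hand:\\ a Pfaffian shortcut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A foliation by curves on $\PP^3$ is Legendrian when some contact form
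annihilates it. Corr\^ea and Vainsencher found the dimension and degree of
the variety of such foliations of degree $d\ge2$, and did the same for
foliations tangent to a pencil of planes. Both degrees were obtained by
computer, the Legendrian one through Bott's formula and interpolation.
We prove these results by hand, for all $d\ge 2$ at once. The Pfaffian
adjoint of an anti-symmetric $4\times4$ matrix gives an explicit
presentation of the bundle of Legendrian vector fields, and the degree
comes out as a binomial expression with three terms.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{contact structure} on a complex manifold is a holomorphic field of
tangent hyperplanes which is as far from integrable as possible. The
twistor spaces of quaternionic geometry provide examples, see Salamon
\cite{Salamon} and LeBrun \cite{LeBrun}; the first of them is $\PP^3$.
Enumerative questions about curves tangent to its contact planes are
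treated in \cite{LV}. Foliations by such curves, the \emph{Legendrian
foliations}, were described by Corr\^ea, Jardim and Marchesi \cite{CJM}.

Foliations of dimension one and degree $d$ on $\PP^3$ form a projective
space $\Fol_d$. Distributions of planes of degree zero form the $\PP^5$ of
anti-symmetric $4\times4$ matrices: those of rank 4 are the contact
structures, and those of rank 2, which fill a quadric $\G$, are the pencils
of planes. Tangency to some distribution of either kind defines, after
taking closures, the subvarieties $\LL_d$ and $\overline\Pi_d$ of $\Fol_d$,
cf.\ \ref{varieties}. Their dimensions and degrees for $d\geq2$ are the
main results of Corr\^ea and Vainsencher \cite{CV}.

The hard case is $\LL_d$, because a pencil has more tangent vector fields
than the nearby contact forms do. In \cite{CV} the bundle of Legendrian
fields is extended across $\G$ by a flattening argument. The limit fibers at
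the fixed points of a torus are computed by machine and fed into Bott's
formula, for $d=2,\dots,17$. Grothendieck--Riemann--Roch is then invoked to
justify interpolating a polynomial of degree 15. Generic injectivity of the
parametrization rests on two theorems of \cite{CJM} and on Saito's division
lemma.

We dispense with all these steps by writing the bundle down, see
\ref{key} and \ref{bundle}, and by testing generic injectivity on a single
vector field, which serves for both varieties, see \ref{test}. Put
\begin{equation}\label{nam}
n=\binom{d+3}3,\qquad a=\binom{d+2}3,\qquad m=\frac{d(d+2)(d+7)}6+4 .
\end{equation}
Theorems \ref{thmpencil} and \ref{thmleg} give, for all $d\ge2$, the two
dimensions and
\[
\deg\overline\Pi_d=\frac{n^2(n^2-1)}{12},\qquad
\deg\LL_d=\binom m5-a\binom m3+\binom a2m .
\]
We check that these expand to the polynomials of \cite{CV}. From
intersection theory we need only the basic properties of Segre classes and
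the intersection numbers of the Grassmannian of lines in $\PP^3$.

The plan of reading each degree as a Segre class over a family of
distributions is that of \cite{CV}. It is shown in \cite[Theorem 7.2]{CJM}
that a Legendrian foliation is given by a product $\omega\wedge\alpha$ with
$\omega$ a contact form, and $\dim\LL_d$ is found there. Our map in
\ref{key} is a matrix counterpart of that product. The device of factoring
a bilinear parametrization through a quotient bundle, whose Segre class is
evident, is used by Cukierman, Pereira and Vainsencher \cite{CPV} for
foliations induced by rational maps. What makes it available here is the
observation that our map keeps its rank along $\G$. No result of these
papers is used in the proofs.

\section{Distributions, foliations, matrices}

We work over $\C$ and fix $d\ge2$. Projective spaces and bundles
parametrize lines. Write $S_k$ for the forms of degree $k$ in
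$x_1,\dots,x_4$, so that $\dim S_d=n$ and $\dim S_{d-1}=a$. Vector fields
$\sum p_i\partial_{x_i}$ and 1-forms $\sum\alpha_i\,dx_i$ are identified
with their columns of coefficients, and a dot stands for the standard
bilinear pairing of columns. The radial field is $x=(x_1,\dots,x_4)^t$.
The space of foliations of degree $d$ is
\[
\Fol_d=\PP(\Phi_d),\qquad
\Phi_d=S_d^{\,4}/S_{d-1}\,x=H^0(\PP^3,T\PP^3(d-1)).
\]

A distribution of degree zero is given by a 1-form $Mx$, where
$M=(m_{ij})$ is a nonzero anti-symmetric $4\times4$ matrix. We also write
$M$ for the corresponding point of $\PP^5$. The Pfaffian
\[
\Pf(M)=m_{12}m_{34}-m_{13}m_{24}+m_{14}m_{23}
\]
cuts out the quadric $\G$ of matrices of rank 2. The distribution is a
\emph{pencil of planes} if $M\in\G$ and is \emph{of contact} otherwise.

\begin{definition}\label{varieties}
The vector fields \emph{tangent} to $M$ are the elements of
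\[
M^\perp=\{\varphi\in\Phi_d\mid Mx\cdot\varphi=0\};
\]
this makes sense since $Mx\cdot x=0$. We denote by $\overline\Pi_d$
(resp.\ $\LL_d$) the closure in $\Fol_d$ of the union of the spaces
$\PP(M^\perp)$ for $M\in\G$ (resp.\ $M\in\PP^5\setminus\G$).
\end{definition}

\subsection{Rank two}\label{ranktwo}
Each $M\in\G$ can be written $M=uv^t-vu^t$ with $u,v\in\C^4$ independent.
Its image is $\langle u,v\rangle$ and its kernel is
$\{w\mid u\cdot w=v\cdot w=0\}$. In terms of the linear forms $U=u\cdot x$
and $V=v\cdot x$ we have
\[
Mx=Vu-Uv .
\]
As $U,V$ are coprime, the solutions $g_1,g_2\in S_d$ of $g_1U+g_2V=0$ are
the pairs $(fV,-fU)$ with $f\in S_{d-1}$.

\section{One vector field is enough}

Let $M_0\in\G$ be the matrix with $m_{12}=-m_{21}=1$ and all other entries
zero, that is, the pencil $x_2dx_1-x_1dx_2$. Our test field is
\[
\varphi_0=x_1^d\,\partial_{x_3}+x_2^d\,\partial_{x_4}\in M_0^\perp .
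\]
Recall from \cite[\S\S3.1--3.2]{Fulton} that the Segre class of a vector
bundle $\cE$ of rank $e$, with projection $q$ from $\PP(\cE)$ to the base,
satisfies
\begin{equation}\label{segre}
s_i(\cE)=q_*\big(c_1(\cO_\cE(1))^{e-1+i}\big),\qquad s(\cE)=c(\cE)^{-1}.
\end{equation}

\begin{proposition}\label{test}
Let $\D$ be $\G$ or $\PP^5$, and $k=\dim\D$. Let
$\cE\subset\D\times\Phi_d$ be a subbundle of rank $e$ such that
$\cE_M\subset M^\perp$ for all $M\in\D$ and $\varphi_0\in\cE_{M_0}$. Then
the projection $p:\PP(\cE)\to\Fol_d$ is birational onto its image $Y$, and
\[
\dim Y=k+e-1,\qquad
\deg Y=\int_{\PP(\cE)}c_1(\cO_\cE(1))^{k+e-1}=\int_\D s_k(\cE).
\]
\end{proposition}

\begin{proof}
For any anti-symmetric $M$ we have
\begin{align*}
Mx\cdot\varphi_0={}&m_{34}(x_1^dx_4-x_2^dx_3)\\
&-m_{13}x_1^{d+1}-m_{23}x_1^dx_2-m_{14}x_1x_2^d-m_{24}x_2^{d+1}.
\end{align*}
The six monomials are distinct because $d\ge2$. Hence the linear map
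$M\mapsto Mx\cdot\varphi$ from $\C^6$ to $S_{d+1}$ has rank 5 at the point
$\varphi=\varphi_0$ of $Y$. It therefore has rank at least 5 for all
$\varphi$ in a dense open subset of the irreducible projective variety $Y$.
Such a $\varphi$ is tangent to only one $M\in\PP^5$, so $p^{-1}(\varphi)$
is a single point. In characteristic zero this makes $p$ birational onto
$Y$. The formulas follow from $p^*\cO(1)=\cO_\cE(1)$ and \eqref{segre}.
\end{proof}

\section{Tangency to a pencil of planes}

The map $M\mapsto\ker M$ identifies $\G$ with the Grassmannian of
2-dimensional subspaces of $\C^4$. Let $\cK$ be the tautological subbundle,
with fibers $\cK_M=\ker M$.

\begin{lemma}\label{pencil}
For each $M\in\G$, the natural map $S_d\otimes\ker M\to\Phi_d$ is an
isomorphism onto $M^\perp$.
\end{lemma}

\begin{proof}
Take $\varphi\in S_d^{\,4}$. By \ref{ranktwo}, the polynomial
$Mx\cdot\varphi=V(u\cdot\varphi)-U(v\cdot\varphi)$ vanishes if and only if
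$u\cdot\varphi=fU$ and $v\cdot\varphi=fV$ for some $f\in S_{d-1}$, which is
then unique. These two equations say that
$\varphi-fx\in S_d\otimes\ker M$.
\end{proof}

\begin{theorem}\label{thmpencil}
For $d\ge2$, the variety $\overline\Pi_d$ is irreducible of dimension
$2\binom{d+3}3+3$ and degree
\[
\frac{n^2(n^2-1)}{12}
=\frac5{108}\binom{d+4}5\binom{d+3}3(d^2+2d+3)(d^2+6d+11).
\]
\end{theorem}

\begin{proof}
By \ref{pencil}, we may apply \ref{test} to
$\cE=S_d\otimes\cK\cong\cK^{\oplus n}$, with $Y=\overline\Pi_d$. The
dimension is $4+2n-1$. Put $\sigma_i=c_i(\C^4/\cK)$, so that
$s(\cE)=(1+\sigma_1+\sigma_2)^n$. Since $\sigma_1^4=2$ and
$\sigma_1^2\sigma_2=\sigma_2^2=1$, cf.\ \cite[\S14.7]{Fulton}, the degree
is
\[
\int_\G\sum_j\binom nj(\sigma_1+\sigma_2)^j
=\binom n2+3\binom n3+2\binom n4=\frac{n^2(n^2-1)}{12}.
\]
To express it in $d$, substitute $6(n-1)=d(d^2+6d+11)$,
$6(n+1)=(d+4)(d^2+2d+3)$ and $d(d+4)n=20\binom{d+4}5$.
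\end{proof}

\section{Legendrian fields and the Pfaffian adjoint}

The classical \emph{Pfaffian adjoint} of $M$ is the anti-symmetric matrix
\[
M^*=\begin{pmatrix}
0&-m_{34}&m_{24}&-m_{23}\\
m_{34}&0&-m_{14}&m_{13}\\
-m_{24}&m_{14}&0&-m_{12}\\
m_{23}&-m_{13}&m_{12}&0
\end{pmatrix}.
\]
It is linear in $M$, it is nonzero whenever $M$ is, and multiplying out
gives
\begin{equation}\label{adj}
MM^*=M^*M=\Pf(M)\,I .
\end{equation}
We let it act on the space of projective 1-forms
\[
A_d=\{\alpha\in S_d^{\,4}\mid x\cdot\alpha=0\}.
\]
Being the kernel of a surjection $S_d^{\,4}\to S_{d+1}$, this space has
dimension $4n-\binom{d+4}3=d(d+2)(d+3)/2$.

\begin{lemma}\label{key}
For every $M\ne0$, of rank $4$ or $2$, the linear map
\[
A_d\longrightarrow\Phi_d,\qquad\alpha\longmapsto M^*\alpha ,
\]
has kernel $S_{d-1}\,Mx$. Its image is contained in $M^\perp$, with
equality if $M$ has rank $4$.
\end{lemma}

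\begin{proof}
By \eqref{adj}, $Mx\cdot M^*\alpha=-\Pf(M)\,x\cdot\alpha=0$, so the image
lies in $M^\perp$. If $\Pf(M)\neq0$ and $Mx\cdot\varphi=0$, then
$\alpha=M\varphi/\Pf(M)$ belongs to $A_d$ and $M^*\alpha=\varphi$.

For $f\in S_{d-1}$, the form $fMx\in A_d$ is sent to $\Pf(M)fx$, which is
zero in $\Phi_d$. Conversely, let $\alpha\in A_d$ satisfy $M^*\alpha=gx$
with $g\in S_{d-1}$. Multiplying by $M$ we get
\[
\Pf(M)\,\alpha=g\,Mx .
\]
If $\Pf(M)\ne0$ we are done. Otherwise $g=0$, so $M^*\alpha=0$. Now $M^*$
is anti-symmetric and nonzero, hence of rank at least 2, and it kills the
image $\langle u,v\rangle$ of $M$. Thus $\ker M^*=\langle u,v\rangle$, and
$\alpha=g_1u+g_2v$ with $g_1,g_2\in S_d$. The condition $x\cdot\alpha=0$
reads $g_1U+g_2V=0$. By \ref{ranktwo}, $\alpha=f(Vu-Uv)=fMx$ for some
$f\in S_{d-1}$.
\end{proof}

\subsection{The bundle}\label{bundle}
The map $f\otimes M\mapsto fMx$ is injective on each fiber, so it defines
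an exact sequence of vector bundles on $\PP^5$,
\[
0\longrightarrow S_{d-1}\otimes\cO(-1)\longrightarrow A_d\otimes\cO
\longrightarrow\cC_d\longrightarrow0 .
\]
With $h$ the hyperplane class of $\PP^5$, we read off
\begin{equation}\label{sC}
s(\cC_d)=(1-h)^a,\qquad
r:=\operatorname{rank}\cC_d=\dim A_d-a=\frac{d(d+2)(d+4)}3 .
\end{equation}
Since $M^*$ is linear in $M$, the rule $\alpha\otimes M\mapsto M^*\alpha$
is a map of bundles $A_d\otimes\cO(-1)\to\Phi_d\otimes\cO$. By \ref{key} it
induces a map
\[
\cL_d:=\cC_d\otimes\cO(-1)\longrightarrow\Phi_d\otimes\cO
\]
which is injective on \emph{every} fiber. So $\cL_d$ is a subbundle of
$\PP^5\times\Phi_d$. Its fiber at $M$ lies in $M^\perp$, and equals
$M^\perp$ off $\G$. As $\PP(\cL_d)$ is irreducible and projective, its
image in $\Fol_d$ is $\LL_d$. Finally, the fiber at $M_0$ contains the test
field: we have $\varphi_0=M_0^*\alpha_0$ for
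\[
\alpha_0=(x_1^{d-1}x_4,\ -x_2^{d-1}x_3,\ x_2^d,\ -x_1^d)^t\in A_d .
\]

\section{A formula with three terms}

\begin{theorem}\label{thmleg}
For $d\ge2$, the variety $\LL_d$ is irreducible of dimension
$d(d+2)(d+4)/3+4$. With $a,m$ as in \eqref{nam},
\begin{equation}\label{short}
\deg\LL_d=\binom m5-a\binom m3+\binom a2m .
\end{equation}
Equivalently,
\begin{equation}\label{long}
\deg\LL_d=\binom{d+2}4\,
\frac{(d^3+9d^2+14d+24)\,Q(d)}{2^5\cdot3^5\cdot5},
\end{equation}
where
\begin{align*}
Q(d)={}&d^8+34d^7+475d^6+3430d^5+13480d^4\\
&+29872d^3+45444d^2+44856d+29808 .
\end{align*}
\end{theorem}

\begin{proof}
By \ref{bundle}, we may apply \ref{test} to $\cE=\cL_d$. The dimension is
$\delta=r+4$; note that $\delta-a=m$. On $\PP(\cL_d)=\PP(\cC_d)$ we have
$c_1(\cO_{\cL_d}(1))=\xi+h$, where $\xi=c_1(\cO_{\cC_d}(1))$. Using
\eqref{segre} and \eqref{sC},
\begin{align*}
\deg\LL_d&=\int_{\PP(\cC_d)}(\xi+h)^\delta
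=\int_{\PP^5}\sum_{j=0}^5\binom\delta jh^js_{5-j}(\cC_d)\\
&=\int_{\PP^5}(1+h)^\delta(1-h)^a
=\int_{\PP^5}(1+h)^m(1-h^2)^a .
\end{align*}
The coefficient of $h^5$ is \eqref{short}.

It remains to rewrite this in terms of $d$. Put
$y=6(m-4)=d(d+2)(d+7)$ and $z=6a=d(d+1)(d+2)$. Then \eqref{short} equals
\[
\frac{y+24}{120\cdot6^5}
\Big[\big(y(y+6)-120z\big)(y+12)(y+18)+2160\,z(z-6)\Big].
\]
Using $y+6=(d+1)(d^2+8d+6)$ for the first line, we have
\begin{align*}
y(y+6)-120z&=z(d-1)(d^2+16d+78),\\
z(z-6)&=z(d-1)(d^2+4d+6),\\
(y+12)(y+18)&=d^6+18d^5+109d^4+282d^3+466d^2+420d+216 .
\end{align*}
So the bracket is the product of $z(d-1)=24\binom{d+2}4$ and
\[
(d^2+16d+78)(y+12)(y+18)+2160(d^2+4d+6)=Q(d).
\]
Since $y+24=d^3+9d^2+14d+24$, this is \eqref{long}.
\end{proof}

\subsection{Example}
For $d=2$ we have $a=4$ and $m=16$. Thus $\LL_2$ has dimension 20 and
degree $4368-2240+96=2224$, the number reached in \cite{CV} by summing over
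six fixed points. For $d=3$ we have $a=10$ and $m=29$, and the degree is
$83520$.

\section{Final remarks}

The limits of the spaces of Legendrian fields along $\G$ can now be seen
directly. Indeed $M_0^*\alpha=(0,0,-\alpha_4,\alpha_3)^t$, so the fiber of
$\cL_d$ at $M_0$ consists of the fields
$p_3\partial_{x_3}+p_4\partial_{x_4}$ for which $x_3p_4-x_4p_3$ lies in the
ideal $(x_1,x_2)$. These are the fields tangent to the pencil and singular
along its axis.

The restriction $d\ge2$, also made in \cite{CV}, entered only through the
six monomials in \ref{test}. It cannot be dropped, since \eqref{short}
vanishes for $d=1$.

Our argument is particular to $\PP^3$. For $6\times6$ matrices the Pfaffian
adjoint is quadratic and vanishes in rank 2, that is, along the
Grassmannian which is blown up in the last section of \cite{CV}. We do not
treat that case.

\begin{thebibliography}{9}

\bibitem{CJM} M.~Corr\^ea, M.~Jardim, S.~Marchesi,
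\emph{Classification of the invariants of foliations by curves of low
degree on the three-dimensional projective space}, arXiv:1909.06590.

\bibitem{CV} M.~Corr\^ea, I.~Vainsencher,
\emph{Enumerative geometry of Legendrian foliations: a Tale of Contact},
arXiv:2209.12085.

\bibitem{CPV} F.~Cukierman, J.~V.~Pereira, I.~Vainsencher,
\emph{Stability of foliations induced by rational maps},
Ann. Fac. Sci. Toulouse Math. (6) \textbf{18} (2009), 685--715;
arXiv:0709.4072.

\bibitem{Fulton} W.~Fulton, \emph{Intersection Theory}, 2nd ed.,
Springer, 1998.

\bibitem{LeBrun} C.~LeBrun,
\emph{Fano manifolds, contact structures, and quaternionic geometry},
Internat. J. Math. \textbf{6} (1995), 419--437.

\bibitem{LV} D.~Levcovitz, I.~Vainsencher, \emph{Symplectic enumeration},
Bull. Braz. Math. Soc. (N.S.) \textbf{42} (2011), 347--358.

\bibitem{Salamon} S.~Salamon, \emph{Quaternionic K\"ahler manifolds},
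Invent. Math. \textbf{67} (1982), 143--171.

\end{thebibliography}

\end{document}
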